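\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmtwo}{Theorem \ref{two}}
\newtheorem*{thmthree}{Theorem \ref{three}}
\newtheorem*{thmgenusone}{Theorem \ref{genusone}}
\newtheorem*{thmsum}{Theorem \ref{sum}}
\newtheorem*{thmsharp}{Theorem \ref{sharp}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Hth}{\mathbf{H}^3}
\newcommand{\ty}[1]{\mathtt{#1}}
\newcommand{\gl}[2]{$\mathtt{#1}\sim\mathtt{#2}$}

\begin{document}

\title[Counting Totally Geodesic Seifert Surfaces]{Counting Totally Geodesic Seifert Surfaces in Hyperbolic Knot and Link Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Adams, Bennett, Davis, Jennings, Novak, Perry and Schoenfeld proved that a knot with a semifree totally geodesic Seifert surface has no other totally geodesic Seifert surface. We show that the semifree hypothesis cannot be removed: for every $g\ge1$, infinitely many hyperbolic knots have exactly two totally geodesic Seifert surfaces, both of genus $g$. We then give bounds that hold without the hypothesis. No hyperbolic knot or link has four pairwise disjoint totally geodesic Seifert surfaces, and no hyperbolic knot has three of genus one. Finally, we use the $24$-cell to build a link with three disjoint ones, so that both bounds are sharp.
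\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $L$ be a hyperbolic knot or link in $S^3$, so that $M=S^3-L$ is the quotient of $\Hth$ by a torsion-free lattice $\Gamma$. A surface embedded in $M$ is totally geodesic if, after an isotopy, its preimage in $\Hth$ is a union of disjoint geodesic planes. We always assume that this isotopy has been made. Thus surfaces are counted up to isotopy, and two of them are called disjoint when their geodesic representatives are disjoint in $M$.

Adams and Schoenfeld \cite{AS} found the first knots with totally geodesic Seifert surfaces by lifting rigid $2$-orbifolds; see also \cite[Example 4.5]{Leininger}. Adams, Bennett, Davis, Jennings, Novak, Perry and Schoenfeld \cite{ABD} extended the construction and proved a uniqueness theorem, which uses the following terms.

\begin{defn}
A \textbf{Seifert surface} for $L$ is a compact, connected, orientable surface $S\subset S^3$ with boundary $L$. It is \textbf{semifree} if the exterior of $L$ cut open along $S$ has compressible boundary, and \textbf{totally knotted} otherwise.
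\end{defn}

Their theorem states that if $L$ has a semifree totally geodesic Seifert surface, then it has no other totally geodesic Seifert surface with the same boundary slopes. This leaves open the totally knotted case, which does occur \cite{AS,ABD}. The later uniqueness results that we know of concern particular knots. Le and Palmer \cite{LP} showed that $7_4$ and $9_{35}$ each contain only one totally geodesic surface, and de Paiva, Liu, Nardulli, Piccione and Ripoll \cite{dP} showed that the totally geodesic torus of a balanced three-strand pretzel knot is its only least-area Seifert surface.

In Section \ref{S:generating} we construct knots for which uniqueness fails. The count is completed in Section \ref{S:bounds}.

\begin{thmtwo}
For every $g\ge1$, there are infinitely many hyperbolic knots with exactly two totally geodesic Seifert surfaces, both of genus $g$. The two surfaces are disjoint and totally knotted.
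\end{thmtwo}

One may then ask how badly uniqueness can fail. For incompressible Seifert surfaces in general there is no limit: Tsutsumi \cite{Tsutsumi} found hyperbolic knots with arbitrarily many disjoint nonparallel ones. For totally geodesic surfaces, Section \ref{S:bounds} gives a bound that is independent of both the link and the genus.

\begin{thmthree}
A hyperbolic knot or link has at most three pairwise disjoint totally geodesic Seifert surfaces. For a knot, each totally geodesic Seifert surface is disjoint from at most two others, and if three are pairwise disjoint then there are no others at all.
\end{thmthree}

Tsutsumi also showed that a hyperbolic knot has at most seven disjoint nonparallel Seifert surfaces of genus one, and Valdez-S\'anchez \cite{VS} obtained the optimal bound of five. For totally geodesic surfaces we find the optimal bound, with no assumption of disjointness.

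\begin{thmgenusone}
A hyperbolic knot has at most two totally geodesic Seifert surfaces of genus one, and this is best possible. If it has one, then it has at most three totally geodesic Seifert surfaces in all.
\end{thmgenusone}

In Section \ref{S:width} we use the width of the cusp to count surfaces of any genus that are allowed to intersect.

\begin{thmsum}
If a hyperbolic knot has distinct totally geodesic Seifert surfaces of genera $g_1,\dots,g_n$, then $\sum_i 1/(2g_i-1)\le36$. In particular, it has at most $36(2g-1)$ of genus at most $g$.
\end{thmsum}

Finally, in Section \ref{S:sharp} we show that the bound of three cannot be lowered.

\begin{thmsharp}
There is a hyperbolic link in $S^3$ with three pairwise disjoint totally geodesic Seifert surfaces.
\end{thmsharp}

We have not determined the largest number of totally geodesic Seifert surfaces that a knot can have when the genus is unrestricted. For disjoint surfaces it is two or three. We do not know whether two such surfaces in a knot complement can intersect. If they cannot, then Theorem \ref{three} bounds the total number by three.

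\section{Generating Knots with Two Totally Geodesic Seifert Surfaces}\label{S:generating}

\subsection{Background}

We work in the upper half-space model. The exterior of $L$ is obtained from $M$ by removing horoball neighborhoods of the cusps, small enough that each surface under discussion meets each cusp in one vertical annulus.

Let $S$ be a totally geodesic Seifert surface, and place a parabolic fixed point of $\Gamma$ at $\infty$. The lifts of $S$ through $\infty$ are parallel vertical planes, and the meridian translates each to the next. Since $S$ is connected, any one lift determines it. So if $T$ is a different totally geodesic Seifert surface with the same boundary slopes, then the vertical lifts of $S$ and $T$ are distinct and parallel, and they alternate. The slopes agree automatically when $L$ is a knot, and also when $S$ and $T$ are disjoint.

We use two standard consequences of \cite{Waldhausen}. Disjoint essential surfaces that are isotopic cobound a product. If two disjoint essential surfaces are isotopic to distinct totally geodesic surfaces, then one ambient isotopy makes both of them totally geodesic. We also need the following two theorems.

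\begin{thm}[{\cite[Theorem 2.1]{AS}}]\label{rigid}
A $\pi_1$-injective rigid hyperbolic $2$-orbifold embedded in a hyperbolic $3$-orbifold is isotopic, relative to the singular set, to a totally geodesic one.
\end{thm}

The only rigid orbifold we need is $S^2(p,p,\infty)$, an open disk with two cone points of order $p\ge3$. The next result is a case of the Orbifold Theorem.

\begin{thm}[{\cite[Corollary 5]{BP}}]\label{orbifold}
Let $A$ be a hyperbolic link in a compact orientable irreducible $3$-manifold $N$, and let $p\ge3$. Unless $p=3$ and $A$ is the figure-eight knot in $S^3$, every $p$-fold cyclic cover of $N$ branched along $A$ is hyperbolic, and the covering group acts by isometries.
\end{thm}

\subsection{A Family of Two-Component Links}

Our plan is to apply the method of \cite{AS} to a curve that bounds two different rigid disks. Branched covers of several twice-punctured disks have also been used to produce knots with many Seifert tori; see \cite{EMT}.

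Write $S^3=B_1\cup_\Sigma B_2$ as a union of two balls. Identify $\Sigma$ with the quotient of $\mathbf{R}^2$ by the group generated by the half-turns about the points of $\mathbf{Z}^2$. The image of $\mathbf{Z}^2$ consists of four points $x_{00},x_{10},x_{11},x_{01}$, which are the corners of a square in $\Sigma$. Push the interiors of the two horizontal sides of this square into $B_1$, and those of the two vertical sides into $B_2$. The result is an unknot $A$ that meets each $B_i$ in a trivial two-string tangle. As is well known, such a tangle is split by a unique essential disk up to isotopy. The boundary of this disk has slope $0$ for $B_1$ and slope $\infty$ for $B_2$.

Fix coprime odd integers $r,s\ge3$, and let $k\subset\Sigma-A$ be the simple closed curve of slope $r/s$. It divides $\Sigma$ into a disk $D_1$ containing $x_{00},x_{11}$ and a disk $D_2$ containing $x_{10},x_{01}$. The following properties are immediate.
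\begin{enumerate}
\item Each string of each tangle runs from $D_1$ to $D_2$. Hence $A$ crosses $D_1$ twice in the same direction, and $\mathrm{lk}(A,k)=\pm2$.
\item The minimal number of intersections of $k$ with an essential disk in $B_i-A$ is $2r$ for $i=1$ and $2s$ for $i=2$.
\end{enumerate}
Let $X$ be the exterior of $A\cup k$, and let $P_j$ be the pair of pants $D_j\cap X$.

\begin{lem}\label{link}
The link $A\cup k$ is hyperbolic, and $P_1$ and $P_2$ are not isotopic in $X$.
\end{lem}

\begin{proof}
Each $V_i=X\cap B_i$ is a handlebody of genus two. Its boundary consists of $P_1$, $P_2$ and three annuli in $\partial X$. The cores of the annuli are the meridians $m,m'$ of the two strings and a copy of $k$. The classes of $m$ and $m'$ form a basis of $H_1(V_i)$, and by (1) we may orient the curves so that $k=m+m'$. Thus the three cores are primitive and pairwise independent in homology.

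Every essential simple closed curve in $P_j$ is parallel to one of these cores. So the $P_j$ are incompressible, and $X$ is irreducible. Since $\partial X$ consists of tori and the $P_j$ are not annuli, they are also boundary incompressible.

Neither $V_i$ is a product from $P_1$ to $P_2$. Otherwise, take an essential arc in $P_1$ with both ends on $k$. The vertical disk over this arc would be an essential disk in $B_i-A$ meeting $k$ twice, contrary to (2). It follows that $P_1$ and $P_2$ are not isotopic. It also follows that $X$ is not Seifert fibered, since otherwise $P_1\cup P_2$ would be horizontal and would cut $X$ into products.

Now let $F$ be an incompressible torus in $X$ that meets $P_1\cup P_2$ minimally. The groups $\pi_1(V_i)$ are free, so the intersection is nonempty, and it cuts $F$ into incompressible annuli. Let $Z\subset V_i$ be one of them. Its two boundary curves are homologous up to sign, so they are parallel to the same core and cobound an annulus $Z'\subset\partial V_i$. The torus $Z\cup Z'$ is compressible in the handlebody $V_i$ and does not lie in a ball, so it bounds a solid torus. The core of $Z$ is primitive in $H_1(V_i)$, and is therefore a longitude of this solid torus. Hence $Z$ is parallel to $Z'$.

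Each such $Z'$ lies in the union of $\partial X$ and collars of the $\partial P_j$ in the $P_j$. So $F$ is homotopic into $\partial X$, and is therefore boundary parallel. By Thurston's hyperbolization theorem \cite{Thurston}, $X$ is hyperbolic.
\end{proof}

\subsection{Examples}

Fix $g\ge1$ and put $p=2g+1$. The $p$-fold cyclic cover of $S^3$ branched along the unknot $A$ is $S^3$. Since $p$ is prime to $\mathrm{lk}(A,k)$, the preimage of $k$ is a knot, which we call $K(r,s,p)$.

\begin{thm}\label{examples}
The knot $K(r,s,p)$ is hyperbolic. It has two disjoint totally geodesic Seifert surfaces $S_1,S_2$ of genus $g$, whose union divides $S^3$ into two handlebodies.
\end{thm}

\begin{proof}
By Lemma \ref{link}, $A$ is a hyperbolic knot in the solid torus exterior of $k$. By Theorem \ref{orbifold}, $K(r,s,p)$ is hyperbolic, and the quotient of its complement by the covering group is a hyperbolic orbifold $O$. The underlying space of $O$ is $S^3-k$, and its singular set is $A$, with order $p$.

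Each $D_j$ gives an embedded $S^2(p,p,\infty)$ in $O$. A simple closed curve in this $2$-orbifold either bounds a disk with at most one cone point or is parallel to $k$, and a curve parallel to $k$ has infinite order in $\pi_1(O)$. So $D_j$ is incompressible, and it is $\pi_1$-injective by the equivariant loop theorem \cite{MY}. By Theorem \ref{rigid}, it is isotopic to a totally geodesic suborbifold. The two suborbifolds are distinct, as $P_1$ and $P_2$ are not isotopic in $X$.

The preimages $S_1,S_2$ of $D_1,D_2$ are therefore disjoint Seifert surfaces with distinct totally geodesic representatives. Each is a $p$-fold cover of a disk, fully branched over two points, so it has Euler characteristic $2-p=1-2g$. The two sides of $S_1\cup S_2$ are the cyclic covers of $B_1$ and $B_2$ branched along trivial tangles. Each consists of two balls glued along $p$ disks, and so is a handlebody.
\end{proof}

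For instance, $K(3,5,3)$ bounds two totally geodesic once-punctured tori.

\section{Using Compressing Disks to Limit the Number of Totally Geodesic Surfaces}\label{S:bounds}

\subsection{Cycles of Planes}

The uniqueness proof in \cite{ABD} lifts a compressing disk to a closed chain of tangent planes, and shows that a second surface cannot pass through all of the tangencies. We begin by isolating that idea, in a form that applies to one side of a pair of surfaces.

\begin{defn}
A \textbf{cycle of planes} is a cyclic sequence of geodesic planes $\Pi_1,\dots,\Pi_m$ and points at infinity $q_1,\dots,q_m$ such that $\Pi_i$ and $\Pi_{i+1}$ are distinct and tangent at $q_i$, and $q_{i-1}\ne q_i$. A plane \textbf{passes through} the tangency $q_i$ if, when $q_i$ is moved to $\infty$, it is vertical and lies strictly between $\Pi_i$ and $\Pi_{i+1}$.
\end{defn}

Distinct planes are tangent at no more than one point. So in a cycle $\Pi_{i-1}\neq\Pi_{i+1}$, and $m\ge3$.

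\begin{lem}\label{cycle}
Given a cycle of planes, there do not exist planes $\Theta_1,\dots,\Theta_m$, any two equal or disjoint, such that $\Theta_i$ passes through $q_i$ for every $i$.
\end{lem}

\begin{proof}
Suppose they exist. Let $\Delta_i$ be the closed disk at infinity that is bounded by $\partial\Theta_i$ and contains $\partial\Pi_{i+1}$. Its interior contains $\partial\Pi_{i+1}-\{q_i\}$, and it meets $\partial\Pi_i$ only at $q_i$.

The point $q_i$ lies on $\partial\Pi_i$ and differs from $q_{i-1}$, so it is interior to $\Delta_{i-1}$. The circle $\partial\Theta_i$ contains $q_i$ and does not cross $\partial\Theta_{i-1}$, so it lies in $\Delta_{i-1}$. One of the two disks that it bounds is contained in $\Delta_{i-1}$, and the other contains $q_{i-1}$. But $q_{i-1}\in\partial\Pi_i-\{q_i\}$, so $q_{i-1}\notin\Delta_i$. Hence $\Delta_i\subsetneq\Delta_{i-1}$. Going once around the cycle gives $\Delta_1\subsetneq\Delta_1$, which is absurd.
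\end{proof}

Let $S$ and $S'$ be totally geodesic Seifert surfaces for $L$ that are equal or disjoint. A \textbf{side} of the pair is a component $W$ of the exterior of $L$ cut open along $S\cup S'$. There is one side if $S=S'$. Otherwise $S\cup S'$ is a closed connected surface in $S^3$, and there are two. In both cases $\partial W$ consists of a copy of $S$, a copy of $S'$, and one annulus from each boundary torus. We call these annuli the \textbf{gaps} of $W$.

\begin{lem}\label{gap}
Let $W$ be a side of the pair $S,S'$. Suppose $T$ is a totally geodesic Seifert surface whose boundary lies in the interiors of the gaps of $W$. Then $\partial W$ is incompressible in $W$.
\end{lem}

Note that $T$ is allowed to intersect $S$ and $S'$ away from the cusps.

\begin{proof}
Let $c$ bound a compressing disk. Isotope $c$ in $\partial W$ so that it meets the gaps in spanning arcs, and in as few as possible. It must meet them, because $S$ and $S'$ are $\pi_1$-injective. Write $c=\alpha_1\beta_1\cdots\alpha_m\beta_m$, where each $\beta_i$ spans a gap and each $\alpha_i$ lies in $S$ or $S'$. By minimality, no $\alpha_i$ is boundary parallel in its surface.

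Lift $c$ to a closed curve in $\Hth$. The lift of $\alpha_i$ lies in a plane $\Pi_i$ covering $S$ or $S'$. The lift of $\beta_i$ crosses a strip on a horosphere, centered at a point $q_i$, from $\Pi_i$ to $\Pi_{i+1}$. So these two planes are distinct and tangent at $q_i$. If $q_{i-1}=q_i$, both ends of the lift of $\alpha_i$ would lie on one horocycle in $\Pi_i$, and $\alpha_i$ would be boundary parallel. Thus we have a cycle of planes.

Each strip covers a gap, so its interior contains a lift of a component of $\partial T$. Hence some lift of $T$ passes through each $q_i$. Since $T$ is embedded, this contradicts Lemma \ref{cycle}.
\end{proof}

The case $S=S'$ is the uniqueness theorem of \cite{ABD}. When $S\ne S'$, the semifree hypothesis is replaced by a fact that always holds: a closed surface of positive genus in $S^3$ is compressible. Therefore
\begin{equation}\label{compress}
\text{\emph{at least one side of a disjoint pair $S,S'$ has compressible boundary.}}\tag{$*$}
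\end{equation}

\subsection{The Number of Surfaces for Knots and Links}

\begin{thm}\label{two}
For every $g\ge1$, there are infinitely many hyperbolic knots with exactly two totally geodesic Seifert surfaces, both of genus $g$. The two surfaces are disjoint and totally knotted.
\end{thm}

\begin{proof}
Let $K=K(r,s,2g+1)$, and let $S_1,S_2$ be as in Theorem \ref{examples}. Both sides of this pair are handlebodies. A third totally geodesic Seifert surface would have its boundary in the gap of one of them, contrary to Lemma \ref{gap}. Applying the same lemma with $S=S'=S_1$ and $T=S_2$ shows that $S_1$ is totally knotted, and likewise for $S_2$.

Since $S_1$ and $S_2$ are the only such surfaces, the manifold $S^3-K$ and the covering group together determine the two quotient tangles and the curve $k$. By property (2) in Section \ref{S:generating}, they determine the set $\{r,s\}$. The covering group is a subgroup of the finite isometry group of $S^3-K$. So each knot arises from only finitely many pairs $(r,s)$, and there are infinitely many knots.
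\end{proof}

\begin{thm}\label{three}
A hyperbolic knot or link has at most three pairwise disjoint totally geodesic Seifert surfaces. For a knot, each totally geodesic Seifert surface is disjoint from at most two others, and if three are pairwise disjoint then there are no others at all.
\end{thm}

\begin{proof}
Suppose $S_1,S_2,S_3,S_4$ are pairwise disjoint, numbered in their cyclic order on one boundary torus. The surfaces $S_2$ and $S_4$ are connected, so each lies in one side of the pair $S_1,S_3$, and these sides are different. By Lemma \ref{gap}, both sides have incompressible boundary. This contradicts \eqref{compress}.

Now let $L$ be a knot, so that each side has only one gap. Suppose $S$ is disjoint from each of $T_1,T_2,T_3$, numbered so that the boundaries occur in the cyclic order $S,T_1,T_2,T_3$. One gap of the pair $S,T_2$ contains $\partial T_1$, and the other contains $\partial T_3$. Again Lemma \ref{gap} contradicts \eqref{compress}.

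If three surfaces are pairwise disjoint and there is a fourth, then its boundary lies between those of two of the three. The pair formed by these two has the fourth boundary in one gap and the third in the other, giving the same contradiction.
\end{proof}

\subsection{Surfaces of Genus One}

\begin{lem}\label{disjoint}
A totally geodesic Seifert surface of genus one for a knot $K$ is disjoint from every other totally geodesic Seifert surface for $K$.
\end{lem}

\begin{proof}
Let $S$ have genus one and let $T\ne S$. The two surfaces are transverse, and they are disjoint in the cusp. So $S\cap T$ is a union of disjoint simple closed geodesics in $S$. If it is nonempty, it is a single nonseparating curve, because $S$ is a once-punctured torus. Some closed curve in $S$ then crosses $T$ exactly once, and has linking number $\pm1$ with $K$. This is impossible, since the curve can be pushed off the Seifert surface $S$.
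\end{proof}

\begin{lem}\label{quad}
Let $W$ be a side of a pair of disjoint genus one totally geodesic Seifert surfaces $S,S'$ for a knot. No simple closed curve in $\partial W$ that is null-homotopic in $M$ consists of exactly four essential arcs in $S\cup S'$ and four arcs spanning the gap.
\end{lem}

\begin{proof}
Suppose $\alpha_1\beta_1\cdots\alpha_4\beta_4$ is such a curve, with $\alpha_1,\alpha_3\subset S$ and $\alpha_2,\alpha_4\subset S'$. As in Lemma \ref{gap}, it lifts to a cycle of planes $\Pi_1,\dots,\Pi_4$ with tangencies $q_1,\dots,q_4$.

The four disjoint arcs $\beta_i$ are cyclically ordered around the gap. The arcs in $S$ pair them up in one way, and the arcs in $S'$ in a different way. Only one pairing of four points on a circle has interleaved pairs, so we may assume that the endpoints of $\alpha_1$ and $\alpha_3$ are not interleaved on $\partial S$. Two disjoint essential arcs in a once-punctured torus with this property are parallel. Hence some $\gamma\in\Gamma$ takes $\Pi_1$ to $\Pi_3$ and $\{q_4,q_1\}$ to $\{q_2,q_3\}$. It is nontrivial, since $\Pi_1\ne\Pi_3$.

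The element $\gamma$ takes the side of $\Pi_1$ facing $W$ to the side of $\Pi_3$ facing $W$. On this side, the lifts of $S'$ adjacent to $\Pi_1$ at $q_4$ and $q_1$ are $\Pi_4$ and $\Pi_2$. Those adjacent to $\Pi_3$ at $q_2$ and $q_3$ are $\Pi_2$ and $\Pi_4$. So $\gamma$ preserves the pair of disjoint planes $\{\Pi_2,\Pi_4\}$.

If these planes are a positive distance apart, $\gamma$ fixes the midpoint of their common perpendicular, which is impossible. So they are tangent, and we move the tangency to $\infty$. Then $\gamma$ fixes $\infty$ and preserves a pair of parallel vertical planes, so it is parabolic. Consequently a vertical lift of $S$ lies between $\Pi_2$ and $\Pi_4$. But $\Pi_1$ is tangent to these two planes at different points, so it is a hemisphere reaching from one to the other. It crosses the vertical lift of $S$, contrary to the fact that $S$ is embedded.
\end{proof}

\begin{thm}\label{genusone}
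A hyperbolic knot has at most two totally geodesic Seifert surfaces of genus one, and this is best possible. If it has one, then it has at most three totally geodesic Seifert surfaces in all.
\end{thm}

\begin{proof}
The last statement follows from Lemma \ref{disjoint} and Theorem \ref{three}. Two surfaces of genus one occur by Theorem \ref{two}.

Suppose there are three, and let $Q$ be their union. They are disjoint by Lemma \ref{disjoint}. We apply Gabai's thin position lemma \cite[Lemma 4.4]{Gabai} to $Q$, as is done for families of Seifert tori in \cite{VS}. It provides a sphere that meets the exterior in a planar surface $P$ with nonempty meridional boundary, transverse to $Q$, such that each component of $\partial P$ meets each component of $\partial Q$ once and no arc of $P\cap Q$ is boundary parallel in $Q$.

The arcs of $P\cap Q$ are the edges of a trivalent graph on the sphere, whose vertices are the disks capping off $\partial P$. Choose an innermost component of this graph, so that all but at most one of its faces contain no other vertices. If it has $v$ vertices, it has $2+v/2$ faces, with $3v$ sides in total. Since $6(1+v/2)>3v$, some face with no vertices inside it has at most five sides.

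The boundary of this face is null-homotopic in $M$. It is a simple closed curve on the boundary of one of the three regions into which $Q$ cuts the exterior. Its sides alternate between the two surfaces bounding that region, so there are two or four of them. Two sides would give a cycle of only two planes, and four are ruled out by Lemma \ref{quad}.
\end{proof}

\section{The Width Between Totally Geodesic Surfaces}\label{S:width}

Let $K$ be a hyperbolic knot. Normalize so that a horoball covering the maximal cusp is bounded by the horizontal plane at height $1$. Let $\ell$ be the length of the longitude on this cusp. Following \cite{ABD}, let the width $w$ be the distance on this horosphere between consecutive lifts of a geodesic longitude. Maximality gives $\ell\ge1$. The width is at most the length of the meridian, so $w\le6$ by the Six Theorem \cite{Agol,Lackenby}. We show that each surface takes up a definite part of the width.

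\begin{thm}\label{sum}
If a hyperbolic knot has distinct totally geodesic Seifert surfaces of genera $g_1,\dots,g_n$, then $\sum_i 1/(2g_i-1)\le36$. In particular, it has at most $36(2g-1)$ of genus at most $g$.
\end{thm}

\begin{proof}
Call the surfaces $S_1,\dots,S_n$. Their vertical lifts are all parallel. Let $\Pi$ be a vertical lift of $S_i$, and let $\Theta$ be the next vertical lift to its right, of any of the surfaces. Let $\varepsilon_i$ be the Euclidean distance between $\Pi$ and $\Theta$. Then $\sum_i\varepsilon_i=w$.

Let $H$ be the horoball above height $\varepsilon_i$. Suppose that $\gamma(z)=(az+b)/(cz+d)$, with $ad-bc=1$, is an element of $\Gamma$ that preserves $\Pi$ and moves $\infty$. The pole $-d/c$ lies on $\partial\Pi$, at distance $\varepsilon_i$ from $\partial\Theta$. So $\gamma\Theta$ is a hemisphere of diameter $1/(|c|^2\varepsilon_i)$ tangent to $\Pi$. It lies to the right of $\Pi$, because $S_i$ is two-sided. It cannot cross $\Theta$, since both cover the same embedded surface. Hence $1/(|c|^2\varepsilon_i)\le\varepsilon_i$.

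The horoball $\gamma H$ also has diameter $1/(|c|^2\varepsilon_i)$, so it does not overlap $H$. Therefore $H\cap\Pi$ projects to an embedded cusp neighborhood in $S_i$, of area $\ell/\varepsilon_i$. A horoball packing of the hyperbolic plane has density at most $3/\pi$ \cite{Boroczky}, and $S_i$ has area $2\pi(2g_i-1)$. Thus $\ell/\varepsilon_i\le6(2g_i-1)$, and
\[
\sum_i\frac1{2g_i-1}\le\frac{6w}{\ell}\le36.\qedhere
\]
\end{proof}

\section{Application: The Bound of Three is Sharp for Links}\label{S:sharp}

We first build a link with three spanning surfaces in a connected sum of copies of $S^2\times S^1$. We then change the ambient manifold to $S^3$ by the usual cancellation of $1$-handles with $2$-handles, which leaves the link complement unchanged. The pieces are the facets of a rectified regular polytope, a source of ideal polyhedra that is also used in \cite{Slavich}.

In this section $\ty{a},\ty{b},\ty{c},\ty{d}$ denote the standard basis vectors of $\mathbf{R}^4$, and $\ty{A},\ty{B},\ty{C},\ty{D}$ denote their negatives. The symbols $x,y,z,u$ stand for four of these vectors on four different axes, and $xy$ means $x+y$.

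The $24$-cell $\mathcal{C}$ is the convex hull of the $24$ points $xy$. Its edges are the pairs $\{xy,xz\}$, and its facets are $24$ regular octahedra. We sort the facets into three classes by their outer unit normals. Class $0$ has the normals $x$. Classes $1$ and $2$ have the normals $\frac12(\pm1,\pm1,\pm1,\pm1)$, with an even and an odd number of minus signs respectively. Two normals are in the same class exactly when their inner product is an integer, so every symmetry of $\mathcal{C}$ permutes the classes.

The edge $\{xy,xz\}$ lies in three facets, with normals $x$ and $\frac12(x+y+z\pm u)$. There is one from each class. Give each triangle of $\mathcal{C}$ the color $i\in\{0,1,2\}$ of the class to which neither adjacent facet belongs. Then every edge lies in exactly one triangle of each color. The triangles of color $0$ are the $32$ triangles $\{xy,xz,yz\}$, which we denote by $xyz$.

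For an edge $e=\{xy,xz\}$, let $\rho_e$ be the reflection that exchanges $y$ and $z$ and fixes $x$ and $u$. It is a symmetry of $\mathcal{C}$ that exchanges the ends of $e$ and preserves each class, and hence each color. We also use the rotation
\begin{multline*}
R(t_1,t_2,t_3,t_4)=\tfrac12(t_1-t_2-t_3-t_4,\ t_1+t_2+t_3-t_4,\\ t_1-t_2+t_3+t_4,\ t_1+t_2-t_3+t_4).
\end{multline*}
This is a symmetry of $\mathcal{C}$ with $R^3=-I$. It takes $\ty{a}$ to $\frac12(1,1,1,1)$, and that to $\frac12(-1,1,1,1)$, so it permutes the colors cyclically.

Let $\mathcal{E}$ be the union of the $R$-orbits of the edges $\{\ty{ab},\ty{ac}\}$ and $\{\ty{cd},\ty{Bc}\}$. Its twelve edges appear in the first column of Table \ref{table}. Every vertex of $\mathcal{C}$ lies on exactly one of them.

\begin{table}[ht]
\caption{\label{table}The edges $e\in\mathcal{E}$, and the pairs of distinct triangles of color $0$ that are glued by $\rho_e$.}
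\begin{tabular}{|c|ccc|}
\hline
$\ty{ab},\ty{ac}$ & \gl{abC}{aBc} & \gl{abd}{acd} & \gl{abD}{acD}\\
$\ty{bd},\ty{bc}$ & \gl{bCd}{bcD} & \gl{abd}{abc} & \gl{Abd}{Abc}\\
$\ty{Ad},\ty{Ab}$ & \gl{ABd}{AbD} & \gl{Acd}{Abc} & \gl{ACd}{AbC}\\
$\ty{AB},\ty{AC}$ & \gl{ABc}{AbC} & \gl{ABd}{ACd} & \gl{ABD}{ACD}\\
$\ty{BD},\ty{BC}$ & \gl{BcD}{BCd} & \gl{aBD}{aBC} & \gl{ABD}{ABC}\\
$\ty{aD},\ty{aB}$ & \gl{abD}{aBd} & \gl{acD}{aBc} & \gl{aCD}{aBC}\\
\hline
$\ty{cd},\ty{Bc}$ & \gl{bcd}{BcD} & \gl{acd}{aBc} & \gl{Acd}{ABc}\\
$\ty{Ac},\ty{cD}$ & \gl{Acd}{acD} & \gl{Abc}{bcD} & \gl{ABc}{BcD}\\
$\ty{AD},\ty{bD}$ & \gl{ABD}{abD} & \gl{AcD}{bcD} & \gl{ACD}{bCD}\\
$\ty{CD},\ty{bC}$ & \gl{BCD}{bCd} & \gl{aCD}{abC} & \gl{ACD}{AbC}\\
$\ty{aC},\ty{Cd}$ & \gl{aCD}{ACd} & \gl{abC}{bCd} & \gl{aBC}{BCd}\\
$\ty{ad},\ty{Bd}$ & \gl{abd}{ABd} & \gl{acd}{Bcd} & \gl{aCd}{BCd}\\
\hline
\end{tabular}
\end{table}

Remove small congruent open balls about the vertices from $\partial\mathcal{C}\cong S^3$. For each $e\in\mathcal{E}$, glue the two spheres at the ends of $e$ by $\rho_e$. Since $\rho_e$ reverses orientation, the result $N$ is a connected sum of twelve copies of $S^2\times S^1$. What remains of the edges of $\mathcal{C}$ joins up to form a link $J\subset N$. What remains of the triangles of color $i$ joins up to form an embedded surface $F_i$ with boundary $J$.

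The three surfaces have disjoint interiors. Each is two-sided, and hence orientable, because its two sides face facets of two different classes and the gluings preserve the classes.

\begin{lem}\label{geodesic}
The manifold $N-J$ is hyperbolic, and each $F_i$ is totally geodesic.
\end{lem}

\begin{proof}
An octahedron with its vertices truncated and its original edges deleted is a cuboctahedron with its vertices deleted. Its eight triangles come from the faces of the octahedron, and its six squares come from the truncations. Give each of the $24$ pieces the structure of the regular ideal cuboctahedron, whose dihedral angles are all $\pi/2$. The pieces are glued along triangles as in $\partial\mathcal{C}$ and along squares by the $\rho_e$. All of these gluings are realized by isometries.

An edge of the decomposition is where a triangle $t$ meets a gluing sphere. It is surrounded by four right angles, two adjacent to $t$ and two adjacent to $\rho_e(t)$. So the total angle is $2\pi$, and the triangles $t$ and $\rho_e(t)$ meet at an angle of $\pi$. A fully symmetric choice of horospheres at the ideal vertices is preserved by all of the gluings, so the structure is complete.
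\end{proof}

\begin{lem}\label{connected}
Each $F_i$ is connected.
\end{lem}

\begin{proof}
The rotation $R$ preserves $\mathcal{E}$ and permutes the surfaces cyclically, so it is enough to consider $F_0$. For $e=\{xy,xz\}$, the reflection $\rho_e$ glues $xyz$ to itself, glues $xy(-z)$ to $x(-y)z$, and glues $xy(\pm u)$ to $xz(\pm u)$. The last three gluings are listed in Table \ref{table}. They join the following twenty triangles in a path:
\begin{gather*}
\ty{bCd},\ \ty{bcD},\ \ty{Abc},\ \ty{Acd},\ \ty{ABc},\ \ty{BcD},\ \ty{BCd},\ \ty{aBC},\ \ty{aCD},\ \ty{abC},\\
\ty{aBc},\ \ty{acd},\ \ty{abd},\ \ty{ABd},\ \ty{ACd},\ \ty{AbC},\ \ty{ACD},\ \ty{ABD},\ \ty{abD},\ \ty{acD}.
\end{gather*}
The other twelve triangles are
\[
\ty{abc},\ \ty{bcd},\ \ty{Abd},\ \ty{ABC},\ \ty{BCD},\ \ty{aBD},\ \ty{Bcd},\ \ty{AcD},\ \ty{AbD},\ \ty{bCD},\ \ty{aCd},\ \ty{aBd}.
\]
Each of these appears once in the table, glued to a triangle of the path.
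\end{proof}

\begin{thm}\label{sharp}
There is a hyperbolic link in $S^3$ with three pairwise disjoint totally geodesic Seifert surfaces.
\end{thm}

\begin{proof}
Each $e\in\mathcal{E}$ closes up to form a component $J_e$ of $J$. Let $\mu_e$ be its meridian, and let $\lambda_e$ be the common slope of the $F_i$ along it. These slopes intersect once. Perform Dehn surgery on each $J_e$ along $\mu_e+\lambda_e$. Let $L$ consist of the cores of the twelve new solid tori and the remaining components of $J$.

We claim that the new ambient manifold is $S^3$. Let $U_e\subset\partial\mathcal{C}$ be a regular neighborhood of the union of $e$ and the two balls at its ends. The $U_e$ are disjoint $3$-balls. In forming $N$, the ball $U_e$ is replaced by a once-punctured $S^2\times S^1$, in which $J_e$ is $\{\mathrm{pt}\}\times S^1$. The exterior of $J_e$ in this piece is a once-punctured solid torus in which $\mu_e$ bounds a disk. The slope $\mu_e+\lambda_e$ meets $\mu_e$ once, so the filling turns the piece back into a $3$-ball. This proves the claim.

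The complement of $L$ is $N-J$, which is hyperbolic by Lemma \ref{geodesic}. The new meridian $\mu_e+\lambda_e$ meets $\lambda_e$ once, and the other meridians are unchanged. So each $F_i$ extends to an embedded orientable surface with boundary $L$. By Lemmas \ref{geodesic} and \ref{connected}, these are three pairwise disjoint totally geodesic Seifert surfaces.
\end{proof}

\end{document}
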